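# Fisher information and the central limit theorem on nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the central limit theorem in relative Fisher information for centered random walks on simply connected nilpotent Lie groups. In step $s$ a moment of order $\max(2,2s-2)$ is sufficient, and this condition is sharp. For relative entropy, the second moment suffices in every step.

## 1. Introduction

Let $G$ be a simply connected nilpotent Lie group of step $s$, and consider the products
$$S_n=X_1X_2\cdots X_n$$
of independent copies of a random element $X_1$ of $G$. We identify $G$ with its Lie algebra $\mathfrak g$ through the exponential map. Write $\mathfrak g=\mathfrak m_1\oplus\dots\oplus\mathfrak m_s$, where $\mathfrak m_j\oplus\dots\oplus\mathfrak m_s$ is the $j$th term of the lower central series, and fix a Euclidean norm for which this sum is orthogonal. Denoting by $x^{(j)}$ the components of $x$, put
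$$\tau_rx=\sum_j r^jx^{(j)},\qquad \|x\|=\max_j|x^{(j)}|^{1/j},\qquad Q=\sum_j j\dim\mathfrak m_j .$$
Our standing assumption is that
$$\mathbf E\|X_1\|^2<\infty,\qquad \mathbf EX_1^{(1)}=0,\qquad \operatorname{Cov}(X_1^{(1)})\ \text{is non-degenerate}.\tag{1.1}$$

The normalized product $Z_n=\tau_{1/\sqrt n}S_n$ takes values in the group $G_n=(\mathfrak g,\circ_n)$, where
$$x\circ_ny=\tau_{1/\sqrt n}\big(\tau_{\sqrt n}x\cdot\tau_{\sqrt n}y\big).$$
These group laws converge to that of a stratified group $G_\infty$. If the $\mathfrak m_j$ form a stratification, as for the Heisenberg groups, then $G_n=G_\infty=G$. By the theorem of Crépel and Raugi [10], $Z_n$ converges in distribution to the value $Z$ at time one of a hypoelliptic diffusion on $G_\infty$. Its density $\psi$ is smooth and positive.

Fix a basis $e_1,\dots,e_q$ of $\mathfrak m_1$. For $1\le n\le\infty$, define the left-invariant derivatives and the horizontal gradient by
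$$D_{n,v}f(x)=\frac{d}{dt}f(x\circ_ntv)\Big|_{t=0},\qquad \nabla_n=(D_{n,e_1},\dots,D_{n,e_q}).$$
If $f_n$ and $p_n$ are the densities of $S_n$ and $Z_n$, the Fisher information and the relative Fisher information are
$$I(S_n)=\int\frac{|\nabla_1f_n|^2}{f_n}\,dx,\qquad I(Z_n\|Z)=\int\Big|\frac{\nabla_np_n}{p_n}-\frac{\nabla_\infty\psi}{\psi}\Big|^2p_n\,dx .$$
Both are declared infinite unless the density exists and its distributional horizontal gradient is locally integrable.

On the real line, Johnson and Barron [15] showed that under (1.1) the quantity $I(Z_n\|Z)$ tends to zero once it is finite. This strengthens Barron's entropic central limit theorem [4]. Entropic convergence on compact groups was studied by Johnson and Suhov [16], and information inequalities on unimodular groups by Chirikjian [9]. On nilpotent groups, Alexopoulos [2] obtained precise asymptotics for convolution powers of compactly supported densities. Local limit theorems for more general laws are due to Breuillard [8], Hough [14], and Bénard and Breuillard [6]. To our knowledge, the validity of the Johnson–Barron theorem has remained open even on the Heisenberg group.

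The first difficulty is to show that $nI(S_n)$ is bounded. In the abelian case this is Stam's inequality $I(S_n)\le I(X_1)/n$ [19], which rests on sharing a translation equally among the summands. In a non-commutative product, a translation is conjugated by each factor that it passes, and ceases to be horizontal. The answer turns out to depend on the step.

**Theorem 1.1.** *In addition to (1.1), suppose that*
$$\mathbf E\|X_1\|^{2s-2}<\infty.\tag{1.2}$$
*Then finiteness of $I(Z_n\|Z)$ for one value of $n$ is necessary and sufficient for*
$$\lim_{n\to\infty}I(Z_n\|Z)=0 .$$

The finiteness condition is equivalent to $I(S_n)<\infty$ for some $n$. When $s\le2$, assumption (1.2) is contained in (1.1). In higher step it cannot be relaxed, whatever the group.

**Theorem 1.2.** *Let $G$ have step $s\ge3$. Let $0<\gamma<1$, and let $h\ge0$ be a non-decreasing function with $h(r)=o(r^{2s-2})$ as $r\to\infty$. There exists $X_1$ satisfying (1.1), with a $C^\infty$ density, $I(X_1)<\infty$ and $\mathbf Eh(\|X_1\|)<\infty$, such that for some $c>0$ and all large $n$,*
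$$I(S_n)\ge cn^{-\gamma},\qquad cn^{1-\gamma}\le I(Z_n\|Z)<\infty .$$

Thus the Johnson–Barron theorem holds on $G$ under the second moment assumption alone exactly when $G$ has step at most two. Under (1.2), we obtain an asymptotic substitute for Stam's inequality, with a constant determined by the group.

**Corollary 1.3.** *Assume (1.1) and (1.2), and choose $e_1,\dots,e_q$ so that $X_1^{(1)}$ has identity covariance matrix in this basis. If $I(S_n)<\infty$ for some $n$, then $nI(S_n)\to Q$.*

The obstruction in Theorem 1.2 does not affect the relative entropy $D(Z_n\|Z)=\int p_n\log(p_n/\psi)\,dx$.

**Theorem 1.4.** *Under (1.1), in any step, $D(Z_n\|Z)\to0$ as soon as this quantity is finite for one value of $n$.*

We consider only centered walks. In the presence of a bias, the limit law need not have full support [5], so both distances may be infinite for every $n$ even when $X_1$ is very regular.

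Sections 2 and 3 collect bounds on Fisher information and on the limit density. In Section 4 we show that a truncated product has a smooth component of fixed mass at its natural scale. Section 5 improves this to a smooth component carrying all but an exponentially small mass. Large factors are restored in Section 6. There we use the technique of Bobkov, Chistyakov and Götze [7]: truncate at the normalizing level, expand the convolution, and apply convexity of Fisher information. The limit theorems are proved in Section 7, and Theorem 1.2 in Section 8.

## 2. Fisher information on nilpotent groups

Constants $c,C,C_l,\dots$ may depend on the group and on the law of $X_1$, but not on $n$. We write $|\alpha|$ for the mass of a positive measure $\alpha$, identify measures with their densities, and set $\langle x\rangle=1+\|x\|$. Lebesgue measure is a bi-invariant Haar measure on every $G_n$.

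Give weight $j$ to the coordinates on $\mathfrak m_j$. By the Campbell–Hausdorff formula, $(x\circ_ny)^{(j)}$ is a polynomial of weighted degree at most $j$, with coefficients bounded in $n$. Likewise, the block of the adjoint map $\operatorname{Ad}_x$ of $G_n$ from $\mathfrak m_i$ to $\mathfrak m_j$ has weighted degree at most $j-i$. Hence
$$\langle x\circ_ny\rangle\le C\langle x\rangle\langle y\rangle,\qquad |\operatorname{Ad}_xv|\le C\langle x\rangle^{s-1}|v|.\tag{2.1}$$

The Schwartz space $\mathcal S$ on $\mathfrak g$ is defined by the seminorms
$$[f]_l=\max_{|\beta|\le l}\ \sup_x\,\langle x\rangle^l|\partial^\beta f(x)|.$$
For every $l$ there is $l'$ such that, with convolution taken on $G_n$,
$$[\delta_x*f*\delta_y]_l\le C_l\big(\langle x\rangle\langle y\rangle\big)^{C_l}[f]_{l'},\tag{2.2}$$
$$[f]_l^2\le C_l\|f\|_1[f]_{l'} .\tag{2.3}$$
The first bound follows from the chain rule. For the second, apply the Sobolev embedding theorem together with the identity
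$$\|x^\alpha\partial^\beta f\|_2^2=(-1)^{|\beta|}\int f\,\partial^\beta(x^{2\alpha}\partial^\beta f)\,dx .$$

For an integrable $f\ge0$, not necessarily of mass one, put
$$I_{n,v}(f)=\int\frac{(D_{n,v}f)^2}{f}\,dx,\qquad I_n(f)=\sum_{i=1}^qI_{n,e_i}(f),$$
where $0/0=0$. A change of variables shows that, if $f$ is the density of $\tau_{1/\sqrt n}S_m$, then
$$I_n(f)=nI(S_m).\tag{2.4}$$

**Proposition 2.1.** *The functionals $I_{n,v}$ are subadditive. For finite positive measures $\alpha,\beta$ on $G_n$,*
$$I_{n,v}(\alpha*f*\beta)\le|\alpha|\int I_{n,\operatorname{Ad}_yv}(f)\,\beta(dy).\tag{2.5}$$

**Proof.** The function $(a,b)\mapsto a^2/b$ is convex and homogeneous of degree one. Therefore $I_{n,v}$ is subadditive under sums and integrals. It remains to observe that
$$D_{n,v}(\delta_x*f*\delta_y)=\delta_x*(D_{n,\operatorname{Ad}_yv}f)*\delta_y .\qquad\square$$

The next statement is a form of Glaeser's inequality [12]. Here $\partial f$ denotes the Euclidean gradient.

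**Proposition 2.2.** *If $f\in\mathcal S$ is non-negative, then for every $l$,*
$$\frac{|\partial f(x)|^2}{f(x)}\le C_l[f]_{l+2}\langle x\rangle^{-l}.\tag{2.6}$$
*Consequently, there is $l_0$ such that, for every $v\in\mathfrak g$,*
$$I_{n,v}(f)\le C|v|^2[f]_{l_0}.\tag{2.7}$$

**Proof.** Suppose $f(x)>0$, and let $M$ be the supremum of $f+\|\partial^2f\|$ on the Euclidean unit ball about $x$. Taylor's formula gives
$$0\le f(x)-t|\partial f(x)|+Mt^2/2,\qquad 0\le t\le1 .$$
With $t=\sqrt{f(x)/M}$, we get $|\partial f(x)|^2\le\frac94Mf(x)$, which implies (2.6). The coefficients of $D_{n,v}$ are bounded by $C|v|\langle x\rangle^{s-1}$, so (2.7) follows by integration. $\square$

## 3. The limit law and its score

In this section convolutions are taken on $G_\infty$. We use the following known facts. For the convergence see [10], and for the bounds see [1, 20]. Both are recalled in [5, Section 1.1].

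**Proposition 3.1.** *Under (1.1), $Z_n\Rightarrow Z$. The densities $\psi_t(x)=t^{-Q/2}\psi(\tau_{1/\sqrt t}x)$ form a convolution semigroup. In the basis of Corollary 1.3, its generator is*
$$\tfrac12\sum_iD_{\infty,e_i}^2+D_{\infty,v_0},\qquad v_0=\mathbf EX_1^{(2)}.$$
*For some $A\ge1$,*
$$\psi(x)\ge A^{-1}e^{-A\|x\|^2},\qquad |\partial^\beta\psi(x)|\le Ae^{-\|x\|^2/A}\quad(|\beta|\le2).\tag{3.1}$$

Let $\rho=\nabla_\infty\psi/\psi$ be the score of $Z$. We need to know that it grows at most linearly. Such an estimate is well known for the heat kernel of the Heisenberg group, cf. [17], and Li–Yau inequalities have recently been obtained on all stratified groups [18]. We include a direct argument which allows the drift $v_0$.

**Proposition 3.2.** *For all $x$, we have $|\rho(x)|\le C\langle x\rangle$.*

**Proof.** By (3.1), $|\nabla_\infty\psi|\le C\psi_K$ with $K=2A^2$. By scaling, $|\nabla_\infty\psi_t|\le Ct^{-1/2}\psi_{Kt}$. Given an integer $N\ge2$, define $t$ by $(N-1)Kt+t=1$. Then
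$$|\nabla_\infty\psi|=|\psi_{1-t}*\nabla_\infty\psi_t|\le C\sqrt N\,\psi_{Kt}^{*N}.\tag{3.2}$$

Write $\psi_{Kt}=f+g$, where $f$ is the restriction to $\{\|y\|\le M\sqrt t\}$. The mass $\varepsilon$ of $g$ does not depend on $t$. Fix $M$ so large that $2\sqrt\varepsilon\le e^{-A-1}$. Positivity of $\psi$ and scaling give $f\le C\psi_t$.

Now expand $(f+g)^{*N}$. The terms containing at least $N/2$ factors $f$ have sum at most
$$\frac2N\sum_{i=0}^{N-1}\psi_{Kt}^{*i}*f*\psi_{Kt}^{*(N-1-i)}\le2C\psi .$$
In each remaining term, bound one factor $g$ in the supremum norm and all other factors by their masses. The sum of these terms is at most
$$CN^{Q/2}2^N\varepsilon^{N/2-1}\le C'e^{-AN}.$$
For $N=\lceil\|x\|^2\rceil+2$, the last expression is at most $C''\psi(x)$, by (3.1). The assertion now follows from (3.2). $\square$

Since $\mathbf E\|Z_n\|^2<\infty$, Proposition 3.2 and (2.4) show that $I(Z_n\|Z)$ and $I(S_n)$ are finite simultaneously.

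## 4. Truncated products

Let $\nu_n$ be the restriction of the law of $X_1$ to $\{\|x\|\le\sqrt n\}$, without normalization. Write the law of $\tau_{1/\sqrt n}X_1$ as $a_n+b_n$, where $a_n$ is the image of $\nu_n$. If $\kappa\ge2$ and $\mathbf E\|X_1\|^\kappa<\infty$, then
$$\varepsilon_n(\kappa):=n\int\langle x\rangle^\kappa\,db_n\le2^\kappa\,\mathbf E\|X_1\|^\kappa1_{\{\|X_1\|>\sqrt n\}}\longrightarrow0.\tag{4.1}$$
In particular, $|\nu_n|^n\to1$.

**Lemma 4.1.** *With convolution on $G_n$, for every $l$ and all $0\le k\le n$,*
$$\int\langle x\rangle^l\,da_n^{*k}\le C_l .$$

**Proof.** Every non-constant monomial satisfies $|\int y^\beta da_n|\le C/n$. Indeed, if its weight is at least two, then $|y^\beta|\le\|y\|^2$ on the support of $a_n$. If its weight is one, centering gives
$$\Big|\int y^\beta\,da_n\Big|=\Big|\int y^\beta\,db_n\Big|\le\int\|y\|^2\,db_n\le C/n .$$

Let $\mathcal P$ be the finite-dimensional space of polynomials of weighted degree at most $2sl$, with any fixed norm. For $P\in\mathcal P$,
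$$P(x\circ_ny)=P(x)+\sum_{\beta\ne0}(L_{n,\beta}P)(x)\,y^\beta ,$$
where the finitely many operators $L_{n,\beta}$ on $\mathcal P$ are bounded uniformly in $n$. Hence the operator $P\mapsto\int P(\,\cdot\circ_ny)\,a_n(dy)$ has norm at most $1+C_l/n$. Apply its $k$th power to $(1+|x|^2)^l$ and evaluate at the origin. $\square$

In the rest of this section and in Sections 5 and 6, we assume that **$S_{n_0}$ has a density for some $n_0$**. Fix a smooth probability density $\varphi$ supported in $\{\|x\|\le1\}$, and let $\varphi_r$ be its image under $\tau_r$. The proof of the next lemma uses Nash's method, as developed on groups in [20].

**Lemma 4.2.** *There exist $\theta,\lambda\in(0,1)$, an integer $m_0$, and points $x_m$ with $\|x_m\|\le C\sqrt m$, such that on $G$,*
$$\nu_m^{*m}\ge\theta\,\delta_{x_m}*\varphi_{\lambda\sqrt m},\qquad m\ge m_0 .$$

**Proof.** For some $m_1$, the measure $\nu_{m_1}^{*n_0}$ dominates a non-zero bounded function $f\ge0$. The function $f*f$ is continuous. Thus, with $n_1=2n_0$, there is a Euclidean ball $B$ such that
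$$\sigma:=\nu_m^{*n_1}\ge g_0:=c1_B\qquad(m\ge m_1).$$
All constants below are independent of $m$.

For $g\in L^2(G)$, put
$$\mathcal E(g)=\|g\|_2^2-\|g*\sigma\|_2^2,\qquad\omega_g(x)=\|g(\,\cdot\,x)-g\|_2 .$$
The function $\omega_g$ is subadditive and invariant under inversion. Since $|\sigma|\le1$,
$$\mathcal E(g)\ge\frac12\iint\omega_g(zy^{-1})^2\,\sigma(dy)\sigma(dz)\ge c\int_O\omega_g(x)^2\,dx$$
for a fixed neighbourhood $O$ of the identity.

Choose a compact symmetric neighbourhood $V$ with $VV\subset O$. Averaging $\omega_g(x)\le\omega_g(xy)+\omega_g(y)$ over $y\in V$, we get $\omega_g\le C\sqrt{\mathcal E(g)}$ on $V$. By Guivarc'h's estimate [13], every $x$ is a product of at most $C\langle x\rangle$ elements of $V$. Therefore
$$\omega_g(x)\le C\langle x\rangle\sqrt{\mathcal E(g)}.\tag{4.2}$$
The set $\{\|x\|\le r\}$ has volume $cr^Q$. Comparing $g$ with the average of its right translates over this set gives
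$$\|g\|_2\le Cr\sqrt{\mathcal E(g)}+Cr^{-Q/2}\|g\|_1,\qquad r\ge1.\tag{4.3}$$

Let $g_j=g_0*\sigma^{*j}$ and $A_j=\|g_j\|_2^2$, so that $\|g_j\|_1\le1$ and $A_j\le A_0$. Take $r$ in (4.3) to be a large fixed multiple of $A_j^{-1/Q}$. This yields
$$A_j-A_{j+1}=\mathcal E(g_j)\ge cA_j^{1+2/Q}.$$
It follows that $A_{j+1}^{-2/Q}-A_j^{-2/Q}\ge c'$, and so $A_j\le Cj^{-Q/2}$.

For large $m$, put $k=\lfloor m/(4n_1)\rfloor$. As $\sum_{j=k}^{2k-1}\mathcal E(g_j)\le A_k$, there is $j\in[k,2k-1]$ for which
$$\|g_j\|_2^2\le Cm^{-Q/2},\qquad\mathcal E(g_j)\le Cm^{-1-Q/2}.$$
Consider the continuous function
$$F_m=\nu_m^{*(m-2n_1(j+1))}*g_j*g_j\le\nu_m^{*m}.$$
By (4.2) and the Cauchy–Schwarz inequality,
$$|F_m(xy)-F_m(x)|\le\|g_j\|_2\,\omega_{g_j}(y)\le Cm^{-Q/2}\,\frac{\langle y\rangle}{\sqrt m}.\tag{4.4}$$

The mass of $F_m$ is $\|g_0\|_1^2|\nu_m|^{m-2n_1}$, which is bounded away from zero. Moreover, $F_m$ is dominated by the law of $S_m$, and the sequence $Z_m$ is tight. Hence $F_m(x_m)\ge2cm^{-Q/2}$ at some point with $\|x_m\|\le C\sqrt m$. If $\lambda$ is small and $m$ is large, (4.4) gives
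$$F_m(x_my)\ge cm^{-Q/2}\qquad\text{for }\|y\|\le\lambda\sqrt m .$$
This proves the lemma. $\square$

## 5. Smooth components of convolutions

A long product can be cut into blocks in many ways, and Lemma 4.2 applies to every block. Using $L$ blocks leaves a remainder of mass exponentially small in $L$, while the derivatives of the smooth part grow only polynomially. We combine these two estimates by interpolation. Balancing an approximation error against the growth of derivatives is an idea used for the regularity of laws by Fournier and Printems [11] and by Bally and Caramellino [3].

In Sections 5–7, convolutions are taken on $G_n$.

**Proposition 5.1.** *For $1\le k\le n$ there is $u_{n,k}\in\mathcal S$ with $0\le u_{n,k}\le a_n^{*k}$ such that*
$$|a_n^{*k}-u_{n,k}|\le Ce^{-ck},\qquad[u_{n,k}]_l\le C_l(n/k)^{C_l}\quad(l\ge0).\tag{5.1}$$

**Proof.** For $k<m_0$, take $u_{n,k}=0$.

If $m_0\le m\le n$, then $\nu_n\ge\nu_m$. Rescaling Lemma 4.2 and using (2.2), we obtain probability densities $\varphi_{n,m}$ with
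$$a_n^{*m}\ge\theta\varphi_{n,m},\qquad[\varphi_{n,m}]_l\le C_l(n/m)^{C_l}.\tag{5.2}$$

Let $k\ge m_0$ and $L_*=\lfloor k/m_0\rfloor$. For each $1\le L\le L_*$, write $k=k_1+\dots+k_L$ with $k_i\ge\lfloor k/L\rfloor$. Then $k_i\ge m_0$ and $k_i\ge k/(2L)$. The measures
$$\sigma_i=a_n^{*k_i}-\theta\varphi_{n,k_i}$$
are positive and have mass at most $1-\theta$. Define
$$v_L=a_n^{*k}-\sigma_1*\dots*\sigma_L=\theta\sum_{i=1}^L\sigma_1*\dots*\sigma_{i-1}*\varphi_{n,k_i}*a_n^{*(k_{i+1}+\dots+k_L)}.$$
Thus $0\le v_L\le a_n^{*k}$ and
$$|a_n^{*k}-v_L|\le(1-\theta)^L.\tag{5.3}$$

The measures on either side of $\varphi_{n,k_i}$ are dominated by powers of $a_n$ of order at most $n$. By Lemma 4.1, (2.2) and (5.2),
$$[v_L]_l\le C_l(Ln/k)^{C_l}.$$
On the other hand, (5.3) gives $\|v_{L+1}-v_L\|_1\le2(1-\theta)^L$. Inequality (2.3) now shows that
$$[v_{L+1}-v_L]_l\le C_l(1-\theta)^{L/2}(Ln/k)^{C_l}.$$
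These bounds are summable in $L$. Hence $u_{n,k}=v_{L_*}$ satisfies the second estimate in (5.1), and (5.3) gives the first. $\square$

## 6. Decomposition according to large factors

Let $T_n$ denote the density of $\tau_{1/\sqrt n}S_{n_0}$. We leave the last $n_0$ factors of the product untruncated, so that they can regularize the remainder.

**Proposition 6.1.** *For large $n$, there is a decomposition into non-negative terms*
$$p_n=U_n+R_n+\eta_n*T_n\tag{6.1}$$
*with the following properties:*

(a) *$U_n\to\psi$ in $\mathcal S$;*

(b) *the measure $\eta_n$ has mass at most $Ce^{-c\sqrt n}$;*

(c) *$\|R_n\|_\infty\to0$ and $\int\langle x\rangle^2(p_n-U_n)\,dx\to0$;*

(d) *if (1.2) holds, then $I_n(R_n)\to0$.*

**Proof.** Put $k=n-n_0$. Then $p_n=(a_n+b_n)^{*k}*T_n$, and
$$(a_n+b_n)^{*k}=\sum_{N=0}^k\ \sum_{k_0+\dots+k_N=k-N}a_n^{*k_0}*b_n*a_n^{*k_1}*\dots*b_n*a_n^{*k_N}.\tag{6.2}$$
The inner sum has $\binom kN\le n^N/N!$ terms.

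In each term with $N\le\sqrt n$, select a largest exponent $k_i$. For large $n$,
$$k_i\ge\frac n{2(N+1)}\ge\frac{\sqrt n}4.\tag{6.3}$$
Replace the factor $a_n^{*k_i}$ by $u_{n,k_i}$. The term with $N=0$ becomes $u_n=u_{n,k}$. Denote by $r_n$ the sum of the modified terms with $1\le N\le\sqrt n$, and by $\eta_n$ the positive measure that is left over in (6.2).

Split $T_n=T_n'+T_n''$, where $T_n'$ is the restriction to $\{\|x\|\le1\}$, and set
$$U_n=u_n*T_n',\qquad R_n=u_n*T_n''+r_n*T_n .$$
This gives (6.1). Since $n|b_n|\le1$ for large $n$, it follows from (5.1) and (6.3) that
$$|\eta_n|\le Ce^{-c\sqrt n}\sum_{N\ge0}\frac1{N!}+\sum_{N>\sqrt n}\frac1{N!},$$
which proves (b).

Let $\kappa\ge2$ be such that $\mathbf E\|X_1\|^\kappa<\infty$. By (2.1), $\mathbf E\langle S_{n_0}\rangle^\kappa<\infty$, so that
$$\int\langle x\rangle^\kappa T_n\,dx\le C,\qquad\int\langle x\rangle^\kappa T_n''\,dx\to0.\tag{6.4}$$
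Using (5.1), (6.3) and (4.1), we find that
$$\|R_n\|_\infty\le C|T_n''|+C\sum_{N\ge1}(N+1)^C\,\frac{(n|b_n|)^N}{N!}\longrightarrow0 .$$

Next, by (2.1) and Lemma 4.1, the integral of $\langle x\rangle^2$ against all the terms of (6.2) with $N\ge1$ is at most
$$\sum_{N\ge1}\frac{C^{N+1}\varepsilon_n(2)^N}{N!}\longrightarrow0 .$$
The measure $a_n^{*k}-u_n$ has vanishing mass and bounded fourth moment, so its integral of $\langle x\rangle^2$ also tends to zero. Together with (6.4) and (2.1), these estimates prove (c).

By (5.1) and (2.2), the sequence $U_n$ is bounded in $\mathcal S$, hence relatively compact there. By (c), it converges weakly to $\psi$. This proves (a).

For (d), take $\kappa=\max(2,2s-2)$. Combining (2.1), (2.5) and (2.7), we have for every non-negative $u\in\mathcal S$,
$$I_n(\alpha*u*\beta)\le C[u]_{l_0}\,|\alpha|\int\langle y\rangle^\kappa\,\beta(dy).\tag{6.5}$$
In particular, $I_n(u_n*T_n'')\to0$, by (6.4).

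Each term of $r_n*T_n$ has the form $\alpha*u_{n,k_i}*\beta$, where $\alpha$ and $\beta$ together contain $N$ factors $b_n$. By (2.1), Lemma 4.1 and (6.4),
$$|\alpha|\int\langle y\rangle^\kappa\,\beta(dy)\le C^{N+1}\big(\varepsilon_n(\kappa)/n\big)^N .$$
Also, $[u_{n,k_i}]_{l_0}\le C(N+1)^C$. Subadditivity and (6.5) therefore give
$$I_n(r_n*T_n)\le\sum_{N\ge1}C^{N+1}(N+1)^C\,\frac{\varepsilon_n(\kappa)^N}{N!}\longrightarrow0 .\qquad\square$$

Parts (a) and (c), together with Proposition 3.2, show that
$$\int|\rho|^2p_n\,dx\longrightarrow\int|\rho|^2\psi\,dx.\tag{6.6}$$
This conclusion does not require (1.2).

## 7. Convergence of information. Proofs of Theorems 1.1 and 1.4

**Proof of Theorem 1.1.** Only sufficiency needs proof. Let $I(S_{n_0})<\infty$, and introduce the subadditive functional
$$J_n(f)=\int\frac{|\nabla_nf-\rho f|^2}{f}\,dx\le2I_n(f)+2\int|\rho|^2f\,dx .$$
From (6.1), we obtain
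$$I(Z_n\|Z)\le J_n(U_n)+2I_n(R_n)+2I_n(\eta_n*T_n)+2\int|\rho|^2(p_n-U_n)\,dx .$$
The second and fourth terms tend to zero, by Propositions 6.1 and 3.2. For the third, (2.5) and (2.4) give
$$I_n(\eta_n*T_n)\le|\eta_n|\,nI(S_{n_0})\longrightarrow0 .$$

Finally, $U_n\to\psi>0$ and $\nabla_nU_n\to\nabla_\infty\psi$ pointwise. Hence the integrand of $J_n(U_n)$ tends to zero at every point. Since $U_n$ is non-negative and bounded in $\mathcal S$, inequality (2.6) and Proposition 3.2 bound this integrand by $C_l\langle x\rangle^{-l}$ for every $l$. Dominated convergence gives $J_n(U_n)\to0$. $\square$

**Proof of Corollary 1.3.** By Theorem 1.1, (6.6) and the triangle inequality in $L^2(p_n\,dx)$,
$$nI(S_n)=I_n(p_n)\longrightarrow\int|\rho|^2\psi\,dx .$$
To evaluate the limit, let $H(t)=-\int\psi_t\log\psi_t\,dx$. Scaling gives $H(t)=H(1)+\frac Q2\log t$. On the other hand,
$$\partial_t\psi_t=\tfrac12\sum_iD_{\infty,e_i}^2\psi_t-D_{\infty,v_0}\psi_t .$$
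Differentiation and integration by parts, justified by (3.1) and Proposition 3.2, yield $H'(1)=\frac12\int|\rho|^2\psi\,dx$. The drift contributes nothing, since $D_{\infty,v_0}$ is divergence free. Thus the limit equals $Q$. $\square$

**Proof of Theorem 1.4.** Let $D(Z_{n_0}\|Z)<\infty$. By (3.1), $|\log\psi|\le C\langle x\rangle^2$. Therefore $S_{n_0}$ has finite entropy, and
$$\int T_n\log T_n\,dx\le C+\frac Q2\log n .$$
Put $E_n=\eta_n*T_n$. The masses of $U_n$, $R_n$ and $E_n$ tend to $1$, $0$ and $0$. Convexity of relative entropy, applied to (6.1), gives
$$D(Z_n\|Z)\le\int U_n\log\frac{U_n}\psi+\int R_n\log R_n+\int E_n\log E_n+C\int\langle x\rangle^2(p_n-U_n)+o(1).$$
The first integral tends to zero by dominated convergence, because $U_n\to\psi$ in $\mathcal S$ and $|U_n\log U_n|\le C\sqrt{U_n}$. By Proposition 6.1(c), the second is eventually non-positive and the fourth tends to zero. Lastly, Jensen's inequality and $|\eta_n|\le1$ imply
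$$\int E_n\log E_n\le|\eta_n|\Big(C+\frac Q2\log n\Big)\longrightarrow0 .$$
Since $D(Z_n\|Z)\ge0$, the proof is complete. $\square$

## 8. Sharpness of the moment condition. Proof of Theorem 1.2

We now work on $G$ itself, with $s\ge3$. The law of $X_1$ will have narrow peaks far from the origin. When the last factor of $S_n$ falls in one of these peaks, conjugation magnifies a horizontal translation so much that the preceding factors cannot smooth it out.

Choose $y\in\mathfrak m_{s-1}$ and $v\in\{e_1,\dots,e_q\}$ such that $z=[y,v]\ne0$. The element $z\in\mathfrak m_s$ is central. Fix an integer $k>2/\gamma$. For a rapidly increasing sequence $L_j$, put
$$\varepsilon_j=\frac{j^{ks-1}}{L_j},\qquad w_j=\frac{\varepsilon_j^2}{j^2},\qquad j\ge1.\tag{8.1}$$
We require that
$$L_1\ge2,\quad L_{j+1}\ge L_j^2,\quad\varepsilon_j\le1,\quad w_{j+1}\le w_j^2,\quad\sum_{j\ge1}w_j\le\tfrac12.\tag{8.2}$$
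Also set $L_0=0$, $\varepsilon_0=1$ and $w_0=1-\sum_{j\ge1}w_j$.

Let $\xi$ have a smooth even density supported in the Euclidean unit ball. Let $J$ be independent of $\xi$, with $\mathbf P\{J=j\}=w_j$. Using independent copies $(J_i,\xi_i)$, define
$$X_i=(\ell_iy)\cdot V_i,\qquad\ell_i=L_{J_i},\qquad V_i=\varepsilon_{J_i}\xi_i .$$

On $\{J_1=j\}$, $j\ge1$, we have $\|X_1\|\le CL_j^{1/(s-1)}$. The function $\tilde h(r)=h(r)+r^2$ is $o(r^{2s-2})$, and $w_j=j^{2ks-4}L_j^{-2}$. We may therefore choose the $L_j$ successively so large that, besides (8.2),
$$w_j\,\tilde h\big(CL_j^{1/(s-1)}\big)\le2^{-j}.$$
This gives the required moments. Since $s\ge3$, we have $X_1^{(1)}=V_1^{(1)}$, so (1.1) holds. The density of $X_1$ is a locally finite sum of smooth functions. By Propositions 2.1 and 2.2,
$$I(S_n)\le I(X_1)\le C\sum_{j\ge0}w_j\varepsilon_j^{-2}<\infty .$$

Given $n$, put
$$j=\lceil n^{\gamma/4}\rceil,\qquad L=L_j,\qquad w=w_j,\qquad r=j^k,\qquad W_n=S_n\cdot(-Ly).$$
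Then $r/\sqrt n\to\infty$, and $r$ is bounded by a power of $n$. Both $L$ and $1/w$ grow faster than any power of $n$.

**Lemma 8.1.** *For every fixed $M\ge1$ and all large $n$,*
$$\mathbf P\{\|W_n\|\le r\}\ge w/2,\qquad\mathbf P\{\|W_n\|\le Mr\}\le3w .$$

**Proof.** On the event $\{J_n=j\}$,
$$W_n=S_{n-1}\cdot V_n\cdot\big(L[y,V_n]\big).$$
Here $\|V_n\|\le1$ and $\|L[y,V_n]\|\le Cj^{k-1/s}=o(r)$. The variable $S_{n-1}$ is independent of this event, and $\|S_{n-1}\|/r\to0$ in probability. As $\|xx'\|\le C(1+\|x\|+\|x'\|)$, the lower bound follows.

For the upper bound, note that $\mathbf Ry+\mathfrak m_s$ is an abelian ideal. Moreover, $\operatorname{Ad}_{x^{-1}}y=y+[y,x]$, and $[y,x]$ depends only on $x^{(1)}$. Moving the factors $\ell_iy$ to the right, we obtain
$$W_n=(V_1\cdots V_n)\cdot\bigg(\Big(\sum_{i=1}^n\ell_i-L\Big)y+\sum_{i=1}^n\ell_i\,[y,V_i+\dots+V_n]\bigg).$$
The coordinates of $V_1\cdots V_n$ are $O(n^s)$. Hence, for large $n$, the event $\{\|W_n\|\le Mr\}$ implies
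$$\Big|\sum_i\ell_i-L\Big|\le n^C,\qquad\Big|\sum_i\ell_i\,[y,V_i+\dots+V_n]\Big|\le n^C.\tag{8.3}$$

The probability that some $J_i$ exceeds $j$, or that two of them equal $j$, is at most $2nw^2+n^2w^2=o(w)$. Discard this event. Since $L_{j-1}\le\sqrt L$, the first inequality in (8.3) forces $J_m=j$ for exactly one $m$. The second then gives
$$\big|[y,V_m+\dots+V_n]\big|\le n^{C'}L^{-1/2}.\tag{8.4}$$

Condition on $J_1,\dots,J_n$. Suppose that $J_i=0$ for some $i>m$. Then (8.4) has conditional probability at most $Cn^{C'}L^{-1/2}$, because the component of $[y,\xi_i]$ along $z$ has a bounded density. On the other hand, the probability that $J_m=j$ and that no later index vanishes is at most $w2^{-(n-m)}$. Summing over $m$, we get
$$\mathbf P\{\|W_n\|\le Mr\}\le o(w)+w\sum_{m=1}^n\big(2^{-(n-m)}+Cn^{C'}L^{-1/2}\big)\le(2+o(1))\,w .\qquad\square$$

**Proof of Theorem 1.2.** Choose $\Phi\in C_c^\infty(\mathfrak g)$ such that
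$$\partial_z\Phi\ge1\ \text{ on }\{\|x\|\le1\},\qquad\partial_z\Phi\ge-\tfrac1{12}\ \text{ everywhere}.$$
For example, multiply a cutoff in the variables orthogonal to $z$ by a function of the remaining variable that first increases and then returns slowly to zero. Fix $M$ such that $\Phi$ is supported in $\{\|x\|\le M\}$, and put
$$\Phi_r=\Phi\circ\tau_{1/r},\qquad F(x)=\Phi_r\big(x\cdot(-Ly)\big).$$

Since $\operatorname{Ad}_{Ly}v=v+Lz$ and $z$ is central,
$$D_{1,v}F(S_n)=(D_{1,v}\Phi_r)(W_n)+Lr^{-s}(\partial_z\Phi)(\tau_{1/r}W_n).$$
The first term is bounded by $C/r$, and both terms vanish when $\|W_n\|>Mr$. As $Lr^{-s}\to\infty$, Lemma 8.1 gives, for large $n$,
$$\mathbf E\,D_{1,v}F(S_n)\ge Lr^{-s}\Big(\frac w2-\frac{3w}{12}\Big)-\frac{Cw}r\ge cwLr^{-s},\qquad\mathbf EF(S_n)^2\le Cw .$$
Integration by parts and the Cauchy–Schwarz inequality, followed by (8.1), now yield
$$I(S_n)\ge\frac{\big(\mathbf E\,D_{1,v}F(S_n)\big)^2}{\mathbf EF(S_n)^2}\ge cwL^2r^{-2s}=cj^{-4}\ge c'n^{-\gamma}.$$
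Finally, by (2.4) and (6.6),
$$I(Z_n\|Z)\ge\frac n2\,I(S_n)-\int|\rho|^2p_n\,dx\ge cn^{1-\gamma}$$
for all large $n$. This quantity is finite, since $I(S_n)<\infty$. $\square$

## References

[1] Alexopoulos, G.K. (2002). Sub-Laplacians with drift on Lie groups of polynomial volume growth. *Mem. Amer. Math. Soc.* **155**, no. 739.

[2] Alexopoulos, G.K. (2002). Centered densities on Lie groups of polynomial volume growth. *Probab. Theory Related Fields* **124** 112–150.

[3] Bally, V. and Caramellino, L. (2017). Convergence and regularity of probability laws by using an interpolation method. *Ann. Probab.* **45** 1110–1159.

[4] Barron, A.R. (1986). Entropy and the central limit theorem. *Ann. Probab.* **14** 336–342.

[5] Bénard, T. and Breuillard, E. (2023). The central limit theorem on nilpotent Lie groups. arXiv:2302.06024.

[6] Bénard, T. and Breuillard, E. (2023). Local limit theorems for random walks on nilpotent Lie groups. arXiv:2304.14551.

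[7] Bobkov, S.G., Chistyakov, G.P. and Götze, F. (2014). Fisher information and convergence to stable laws. *Bernoulli* **20** 1620–1646.

[8] Breuillard, E. (2005). Local limit theorems and equidistribution of random walks on the Heisenberg group. *Geom. Funct. Anal.* **15** 35–82.

[9] Chirikjian, G.S. (2010). Information-theoretic inequalities on unimodular Lie groups. *J. Geom. Mech.* **2** 119–158.

[10] Crépel, P. and Raugi, A. (1978). Théorème central limite sur les groupes nilpotents. *Ann. Inst. H. Poincaré Sect. B* **14** 145–164.

[11] Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16** 343–360.

[12] Glaeser, G. (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* **13** 203–210.

[13] Guivarc'h, Y. (1973). Croissance polynomiale et périodes des fonctions harmoniques. *Bull. Soc. Math. France* **101** 333–379.

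[14] Hough, R. (2019). The local limit theorem on nilpotent Lie groups. *Probab. Theory Related Fields* **174** 761–786.

[15] Johnson, O. and Barron, A. (2004). Fisher information inequalities and the central limit theorem. *Probab. Theory Related Fields* **129** 391–409.

[16] Johnson, O. and Suhov, Y. (2000). Entropy and convergence on compact groups. *J. Theoret. Probab.* **13** 843–857.

[17] Li, H.-Q. (2006). Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg. *J. Funct. Anal.* **236** 369–394.

[18] *Li–Yau inequalities on Dirichlet spaces* (2026). Preprint, arXiv:2612.09973, Section 7.6.

[19] Stam, A.J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2** 101–112.

[20] Varopoulos, N.Th., Saloff-Coste, L. and Coulhon, T. (1992). *Analysis and Geometry on Groups.* Cambridge Univ. Press.
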